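\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}

\title{Local limits and meetings in finite inhomogeneous exclusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

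\begin{document}
\maketitle

\begin{abstract}
Finitely many particles on $\Z$, with individual nearest-neighbour jump rates and exclusion interaction, are known to split into stable clouds. We prove a local limit theorem for the entire configuration, for every cloud structure, with an error term of optimal order. In the limit, the clouds are colliding Brownian particles with explicit parameters. We deduce the exact rate at which the clouds reach internal equilibrium. We also determine which groups of particles meet infinitely often, and give an integral test for the rate of separation of the others. The results hold for all non-ergodic open Jackson networks in which every queue can be filled and drained, and they confirm a conjecture of Popov on occupation times.
\end{abstract}

\section{Introduction}

We consider $N+1$ particles on $\Z$, whose positions $X(t)$ form a Markov chain on
\[ \mathbb X:=\{x\in\Z^{N+1}:x_1<\dots<x_{N+1}\}, \]
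started from a fixed configuration. Particle $i$ tries to step left at rate $a_i$ and right at rate $b_i$, and the step takes place if the target site is vacant. The \emph{gaps} of $x\in\mathbb X$ are $\eta_i(x):=x_{i+1}-x_i-1$, for $i\in[N]:=\{1,\dots,N\}$, and we write $\eta_i(t):=\eta_i(X(t))$.

Malyshev, Menshikov, Popov and Wade \cite[Theorem~2.1]{MMPW} proved that the particles split into \emph{clouds} with three properties: the gaps inside the clouds converge in law to independent geometric variables, the gaps between clouds diverge in probability, and each cloud has a deterministic speed. They also obtained a central limit theorem when there is only one cloud.

We sharpen all three statements, under the same hypothesis. Our main result, Theorem~\ref{thm:llt}, approximates $\IP(X(t)=x)$ uniformly in $x$, with an error smaller than the main term by the optimal factor $t^{-1/2}$. Theorem~\ref{thm:rate} shows that the convergence inside the clouds is either exponentially fast or of exact order $t^{-1/2}$, and identifies the leading correction. Theorem~\ref{thm:meet} describes the separation of any group of particles, both in law and almost surely.

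The gaps form a Jackson network, and the results of \cite{MMPW} rest on work of Goodman and Massey~\cite{GM}. The closest later work is by Popov~\cite{Popov}. Using capacities, he proved that a network without overloaded queues is recurrent if and only if at most two queues are critical, settling a conjecture from \cite{MMPW}. He also showed that each single critical queue empties infinitely often, and conjectured a sharp bound on occupation times in the transient case. Theorem~\ref{thm:meet} contains these statements, including the conjecture. Other sequels to \cite{MMPW} concern infinite systems \cite{MPW1,MPW3} or elastic collisions~\cite{MPW2}.

Weak convergence of queueing networks to reflected Brownian motion is due to Reiman~\cite{Reiman}, and to Chen and Mandelbaum~\cite{CM} when stable, critical and overloaded queues coexist. For particle systems see also~\cite{KPS}. We claim no novelty for convergence at that level. It does not control the probabilities of single configurations, nor those of meetings, which take place on the edges of the limiting state space. We know of no earlier local limit theorem for this model, or for Jackson networks with an arbitrary set of critical queues.

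\section{Main results}

Our hypothesis is that of \cite{MMPW}.
\begin{description}
\item[(A)] For every $i\in[N+1]$, we have $0\le a_i<\infty$ and $0<b_i<\infty$.
\end{description}
We recall what we need from \cite[Theorem~2.1]{MMPW}. Put $\mu_i:=b_i+a_{i+1}$ and $\rho_0=\rho_{N+1}:=1$. The traffic equations
\begin{equation}\label{eq:traffic}
\mu_i\rho_i=(1\wedge\rho_{i-1})a_i+(1\wedge\rho_{i+1})b_{i+1},\qquad i\in[N],
\end{equation}
have a unique solution, and it is positive. Let $S$, $B$, $T$ be the sets of $i\in[N]$ with $\rho_i<1$, $\rho_i=1$, $\rho_i>1$. We call these gaps \emph{stable}, \emph{critical} and \emph{overloaded}. Cutting $[N+1]$ at the gaps in $B\cup T$ gives the clouds $\theta_1,\dots,\theta_n$, listed from left to right. Define
\[
\alpha_k:=\prod_{i\in\theta_k}\frac{a_i}{b_i},\qquad
\beta_k:=\sum_{i\in\theta_k}\frac1{b_i}\prod_{l\in\theta_k,\,l>i}\frac{a_l}{b_l},\qquad
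\hat a_k:=\frac{\alpha_k}{\beta_k},\qquad \hat b_k:=\frac1{\beta_k}.
\]
Cloud $k$ has speed $v_k=\hat b_k-\hat a_k$. We have $v_k\le v_{k+1}$, with equality exactly when the gap between the two clouds is critical. The limit law of the stable gaps is
\[ \varpi(z):=\prod_{i\in S}(1-\rho_i)\rho_i^{z_i}. \]
For a vector $z$, we write $z_A:=(z_i)_{i\in A}$, and $|z|$ is the $\ell^1$ norm.

It turns out that cloud $k$ fluctuates and collides like a single particle with rates $\hat a_k,\hat b_k$. Let $\mathbb W:=\{y\in\R^n:y_k\le y_{k+1}\text{ whenever }v_k=v_{k+1}\}$. For independent standard Brownian motions $\cB_k$, let $Y$ be the $\mathbb W$-valued process given by
\begin{equation}\label{eq:Y}
Y_k(t)=(\hat a_k+\hat b_k)^{1/2}\cB_k(t)+\hat a_kL_{k-1}(t)-\hat b_kL_k(t).
\end{equation}
Here $L_k\equiv0$ unless $1\le k<n$ and $v_k=v_{k+1}$. In that case $L_k$ is continuous, starts at $0$, is non-decreasing, and grows only when $Y_k=Y_{k+1}$. Existence and uniqueness are recalled in Section~\ref{sec:jackson}.

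\begin{theorem}\label{thm:llt}
Suppose that \textup{(A)} holds. Then $Y(1)$ has a density $g$ on $\mathbb W$ which is Lipschitz, decays exponentially, and is strictly positive, also on the boundary. For each initial configuration there is $C<\infty$ such that, for all $t\ge1$,
\[
\sup_{x\in\mathbb X}\left|\IP(X(t)=x)-t^{-n/2}\,\varpi(\eta(x))\,
g\!\left(\Big(\frac{x_{\min\theta_k}-v_kt}{\sqrt t}\Big)_{k\in[n]}\right)\right|\le Ct^{-(n+1)/2}.
\]
\end{theorem}

\begin{remarks}
(a) The order of the error is optimal for every choice of rates. Suppose it were $o(t^{-(n+1)/2})$ both for $X(0)$ and for its translate by one site. Comparing the two estimates along order $\sqrt t$ successive translates of $x$ would show that $g$ is constant in the direction $(1,\dots,1)$, which is impossible.

(b) By \eqref{eq:Y}, $g$ factorizes over the maximal groups of clouds with a common speed, as was anticipated at the level of weak convergence in \cite[\S2]{MMPW}. A cloud whose speed is not shared contributes a centred normal density with variance $(1+\alpha_k)/\beta_k$. For a single cloud of two particles this is $(a_1a_2+b_1b_2)/(a_2+b_1)$, the value found in \cite{MMPW}. See \cite{HRS} for related current fluctuations in the zero-range process.
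\end{remarks}

Next we turn to the interior of the clouds. For $j=\max\theta_k\in B$, let $\kappa_j>0$ be the density of $Y_{k+1}(1)-Y_k(1)$ at $0$. Set $\kappa_j:=0$ for $j\in T\cup\{0,N+1\}$, and define $\kappa_S$ as the solution of
\begin{equation}\label{eq:kappa}
\mu_i\kappa_i=a_i\kappa_{i-1}+b_{i+1}\kappa_{i+1},\qquad i\in S.
\end{equation}

\begin{theorem}\label{thm:rate}
Suppose that \textup{(A)} holds and $S\ne\emptyset$. Let $\varpi_t$ be obtained from $\varpi$ on replacing each $\rho_i$ by $\rho_i-\kappa_it^{-1/2}$. Then, as $t\to\infty$,
\[ \|\IP(\eta_S(t)\in\cdot\,)-\varpi_t\|_{\rm TV}=O(t^{-1}\log^{2n}t). \]
If $\kappa_S\neq0$, then $\sqrt t\,\|\IP(\eta_S(t)\in\cdot\,)-\varpi\|_{\rm TV}$ has a finite positive limit. If $\kappa_S=0$, this distance decays exponentially.
\end{theorem}

When all $a_i>0$, the slow case $\kappa_S\ne0$ occurs precisely when some cloud with at least two particles shares its speed with another cloud.

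Overloaded gaps grow linearly, so the next result covers every set of gaps that could vanish at large times.

\begin{theorem}\label{thm:meet}
Suppose that \textup{(A)} holds. Let $A\subseteq S\cup B$ be non-empty, and put $d:=|A\cap B|$.
\begin{enumerate}
\item[(i)] There is $c_A\in(0,\infty)$, the same for all initial configurations, such that for each $z\in\Z_+^A$,
\[ \IP(\eta_A(t)=z)\sim c_A\,t^{-d/2}\prod_{i\in A\cap S}(1-\rho_i)\rho_i^{z_i},\qquad t\to\infty. \]
\item[(ii)] If $d\le2$, then $\{t:\eta_A(t)=0\}$ has infinite Lebesgue measure, a.s.
\item[(iii)] If $d\ge3$, then $\IE\int_0^\infty\ind\{|\eta_A(t)|\le r\}\ud t\le Cr^2$ for all $r\ge1$, uniformly in the initial configuration. Moreover, for non-increasing $\psi:[1,\infty)\to(0,1]$,
\[
\IP\big(|\eta_A(t)|\le\sqrt t\,\psi(t)\text{ for arbitrarily large }t\big)=
\begin{cases}0&\text{if }\int_1^\infty\psi(t)^{d-2}\,t^{-1}\ud t<\infty,\\ 1&\text{otherwise.}\end{cases}
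\]
\end{enumerate}
\end{theorem}

The test in (iii) has the form found by Dvoretzky and Erd\H os~\cite{DE} for simple random walk on $\Z^d$. Taking for $A$ the gaps within an interval of particles gives the following.

\begin{corollary}\label{cor:meet}
Suppose that \textup{(A)} holds, and let $I$ be a set of consecutive particles. If $I$ intersects at most three clouds, all of the same speed, then a.s.\ its particles occupy consecutive sites at arbitrarily large times. Otherwise the distance between its extreme particles tends to infinity, a.s.
\end{corollary}

\begin{example}[Constant drifts]
If $b_i-a_i$ does not depend on $i$, then every gap is critical. Any three consecutive particles meet infinitely often. For any four, $X_{i+3}(t)-X_i(t)$ eventually exceeds $\sqrt t/(\log t)^\gamma$ if $\gamma>1$, but not if $\gamma\le1$. Divergence for four particles inside a larger system was conjectured in \cite[\S2]{MMPW}. It is not a consequence of transience of the isolated group, since the other particles push the group together.
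\end{example}

In Section~\ref{sec:jackson} we state a general theorem for networks and deduce Theorem~\ref{thm:llt} from it. Section~\ref{sec:kernel} gives gradient bounds and a local limit theorem without a rate. Section~\ref{sec:reg} establishes regularity of the limit process up to the edges of its state space, and Section~\ref{sec:rate} uses this to obtain the optimal rate. Theorems~\ref{thm:rate} and~\ref{thm:meet} are proved in Section~\ref{sec:conseq}. Positive constants $c,C$ may change from line to line, and depend only on the rates unless stated otherwise.

\section{Representation as a Jackson network}\label{sec:jackson}

To keep track of positions as well as gaps, we allow \emph{free} queues, which may become negative. Let $V$ be a finite set, partitioned as $S\cup B\cup T\cup F$, where $F$ is the set of free nodes. Let $\bar V:=V\cup\{\partial\}$, where $\partial$ is the exterior. Take rates $\lambda_{ij}\ge0$ for $i,j\in\bar V$, with $\lambda_{ii}=0$, and put $\mu_i:=\sum_j\lambda_{ij}$. Let $e_i$ be the unit vectors of $\R^V$, and $e_\partial:=0$. The network is the Markov chain $Q$ on $E:=\Z_+^{V\setminus F}\times\Z^F$ with generator
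\[
\cL f(z)=\sum_{i,j\in\bar V}\lambda_{ij}\ind_i(z)\,[f(z-e_i+e_j)-f(z)],\qquad \ind_i(z):=\ind\{z-e_i\in E\}.
\]
\begin{description}
\item[(N)] The graph on $\bar V$ with edges $\{i,j\}$ for $\lambda_{ij}>0$ is connected. From each node of $V\setminus F$, a directed path of positive rates leads to $F\cup\{\partial\}$. There are numbers $u_i\in(0,1)$ for $i\in S$, and $u_i=1$ for $i\in\bar V\setminus S$, such that $\delta:=\sum_{i,j}u_i\lambda_{ij}(e_j-e_i)$ vanishes on $S\cup B$ and is positive on $T$.
\end{description}
Every open Jackson network in which each queue can be filled and drained satisfies (N): take $F=\emptyset$ and $u_i=1\wedge\rho_i$, where the $\rho_i$ are the loads of \cite{GM}. We put $\varpi(z):=\prod_{i\in S}(1-u_i)u_i^{z_i}$, $K:=V\setminus S$ and $n:=|K|$. We assume $n\ge1$, and regard $\delta$ also as a vector in $\R^K$.

As in \cite{CM}, we eliminate the stable nodes. Consider the chain on $\bar V$ with rates $\lambda_{ij}$. Let $p_i(j)$ be the probability that, started from $i$, its first position in $K\cup\{\partial\}$ is $j$. Define a linear map $H:\R^V\to\R^K$ by $He_i:=\sum_{j\in K}p_i(j)e_j$, and put
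\[
R^i:=\sum_j\lambda_{ij}(e_i-e_j),\qquad
\Gamma^i:=\sum_j\lambda_{ij}\big(H(e_j-e_i)\big)^{\otimes2},\qquad \Gamma:=\sum_{i\in\bar V}u_i\Gamma^i .
\]
Then $HR^i=0$ for $i\in S$. For distinct $i,j\in K\cup\{\partial\}$, let $\hat\lambda_{ij}:=\sum_l\lambda_{il}p_l(j)$. Set $\hat\lambda_{ii}:=0$ and $\hat\mu_i:=\sum_j\hat\lambda_{ij}$, so that $\hat R^i:=HR^i=\sum_j\hat\lambda_{ij}(e_i-e_j)$. Connectedness shows that $\Gamma$ is positive definite. We also have
\begin{equation}\label{eq:trace}
\delta=\sum_{i,j\in K\cup\{\partial\}}\hat\lambda_{ij}(e_j-e_i),\qquad
\Gamma=\sum_{i,j\in K\cup\{\partial\}}\hat\lambda_{ij}(e_j-e_i)^{\otimes2}.
\end{equation}
The first identity is $\delta=H\delta$. For the second, take $\xi\in\R^K$ and $f_i:=\xi\cdot He_i$, and write $(f_j-f_i)^2=f_j^2-f_i^2-2f_i(f_j-f_i)$. Both quadratic forms then equal $\sum_{i\in K}(\delta_i\xi_i^2+2\xi_i\,\xi\cdot\hat R^i)$.

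By (N), the matrices $(\lambda_{ij}/\mu_i)$ on any subset of $V\setminus F$, and $(\hat\lambda_{ij}/\hat\mu_i)$ on any $A\subseteq B\cup T$, have spectral radius less than $1$. The following reflection theorem therefore applies (\cite{HR}, \cite[Theorem~7.2]{CY}). For a c\`adl\`ag path $U$ in $\R^K$ with $U_A(0)\ge0$, there are unique non-decreasing paths $L_j$, $j\in A$, starting at $0$, such that $Z=U+\sum_{j\in A}\hat R^jL_j$ has $Z_A\ge0$ and $\int Z_j\ud L_j=0$. The map $U\mapsto(Z,L)$ is Lipschitz in the uniform norm on $[0,t]$, with a constant independent of $t$. We call $Z$ the \emph{$A$-reflection} of $U$.

Let $\cB$ be Brownian motion with covariance $\Gamma$, and let $W_w$ be the $B$-reflection of $w+\cB$. This is a Markov process on $D:=\R_+^B\times\R^{K\setminus B}$, and it obeys Brownian scaling.

\begin{theorem}\label{thm:network}
Suppose that \textup{(N)} holds. Then $W_0(1)$ has a strictly positive Lipschitz density $g$ on $D$, with $g(w)\le C\re^{-c|w|}$. For each $x\in E$ there is $C_x<\infty$ such that, for all $t\ge1$ and $y\in E$,
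\begin{equation}\label{eq:llt}
\Big|\IP_x(Q(t)=y)-t^{-n/2}\varpi(y)\,g\Big(\frac{y_K-\delta t}{\sqrt t}\Big)\Big|
\le C_x\Big[\frac{(1+|y_S|)\varpi(y)}{t^{(n+1)/2}}+\re^{-c\sqrt t}\Big].
\end{equation}
Moreover, Theorems~\ref{thm:rate} and~\ref{thm:meet} hold with $Q,u_i$ in place of $\eta,\rho_i$. Here $\kappa_j$, for $j\in B$, is the density at $0$ of coordinate $j$ of $W_0(1)$, and \eqref{eq:kappa} is replaced by $\mu_i\kappa_i=\sum_{j\in S\cup B}\kappa_j\lambda_{ji}$, $i\in S$.
\end{theorem}

The case $T=F=\emptyset$, $A=B$ of the occupation bound in Theorem~\ref{thm:meet}(iii) is the conjecture stated after Theorem~1.3 of \cite{Popov}. The bound proved there has $r^d$ in place of $r^2$.

\begin{proof}[Proof of Theorems~\ref{thm:llt}, \ref{thm:rate} and~\ref{thm:meet}, given Theorem~\ref{thm:network}]
Take $V=\{0,\dots,N\}$, $\partial=N+1$, $F=\{0\}$, $\lambda_{i,i-1}=b_i$ and $\lambda_{i-1,i}=a_i$. Then $Q=(X_1,\eta_1,\dots,\eta_N)$. By (A) and \eqref{eq:traffic}, hypothesis (N) holds with $u_i=1\wedge\rho_i$. The set $K\cup\{\partial\}$ consists of $j_0:=0$ and $j_k:=\max\theta_k$, $k\in[n]$.

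Fix $k$. For $i\in\theta_k$, put $f_i:=p_{i-1}(j_{k-1})-p_i(j_{k-1})$. These numbers sum to $1$, and $b_if_i=a_{i+1}f_{i+1}$ when $i,i+1\in\theta_k$. Hence
\[ f_i=\frac1{\beta_kb_i}\prod_{l\in\theta_k,\,l>i}\frac{a_l}{b_l}. \]
This gives $\hat\lambda_{j_k,j_{k-1}}=b_{j_k}f_{j_k}=\hat b_k$ and $\hat\lambda_{j_{k-1},j_k}=a_{\min\theta_k}f_{\min\theta_k}=\hat a_k$. All other $\hat\lambda_{ij}$ vanish.

The unimodular map $(\Xi w)_k:=\sum_{l<k}w_{j_l}$ sends $e_{j_{k-1}}-e_{j_k}$ to the $k$th unit vector, and $D$ onto $\mathbb W$. By \eqref{eq:trace}, $\Xi\delta=(v_k)_k$ and $\Xi W_0$ solves \eqref{eq:Y}. Finally, if $x\in\mathbb X$ corresponds to $y\in E$, then $x_{\min\theta_k}=(\Xi y_K)_k+O(1+|y_S|)$. Since $g$ is Lipschitz and $(1+|y_S|)\varpi(y)$ is bounded, Theorem~\ref{thm:llt} follows from \eqref{eq:llt}. The other two theorems are special cases.
\end{proof}

We drive all copies of the network by the same Poisson clocks, one for each pair $(i,j)$. Inspecting a single ring gives two standard facts. First, the coordinatewise order on $V\setminus F$ is preserved. Second, copies started from $z$ and $z+e_i$ differ at every time by $e_J$ for some random $J\in\bar V$, the position of a second-class customer.

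\begin{lemma}\label{lem:conc}
Suppose that \textup{(N)} holds. For $x\in E$, $m\ge0$, $s\ge0$ and $t\ge1$,
\begin{gather}
\IP_x(|Q_S(s)|>|x_S|+m)\le C\re^{-cm},\qquad
\IP_x\Big(\sup_{s\le t}|Q_S(s)|>|x_S|+m\Big)\le Ct\re^{-cm},\label{eq:Stail}\\
\IP_x\Big(\sup_{s\le t}|Q_K(s)-x_K-\delta s|>C|x_S|+m\sqrt t\Big)\le C\re^{-cm\min(m,\sqrt t)}.\label{eq:Ktail}
\end{gather}
Moreover, $((Q_K(ts)-\delta ts)/\sqrt t)_{s\le1}$ and $W_{x_K/\sqrt t}$ can be coupled so that their uniform distance tends to $0$ in probability as $t\to\infty$, uniformly over $x$ with $x_S$ bounded.
\end{lemma}

\begin{proof}
Let $Q^+$ be the network on $S$ obtained by merging all other nodes into $\partial$. It is a stable Jackson network, and we start it from its invariant law $\varpi$. No ring increases $\sum_{i\in S}(Q_i-Q_i^+)^+$, so $|Q_S|\le|x_S|+|Q^+|$. Stationarity and boundedness of the rates give \eqref{eq:Stail}.

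There is a martingale $M$, with bounded jumps and predictable quadratic variation $O(s)$, such that
\begin{equation}\label{eq:dynkin}
Q(s)=x+\delta s+M(s)+\sum_{i\in V\setminus F}R^iI_i(s),\qquad I_i(s):=\int_0^s(u_i-\ind_i(Q(s')))\ud s'.
\end{equation}
For $j\in B\cup T$, $I_j$ is the time spent at $Q_j=0$. Applying $H$ gives
\[ Q_K(s)=x_K+\delta s+U(s)+\sum_{j\in B\cup T}\hat R^jI_j(s),\qquad U:=HM-H(Q_S-x_S). \]
Thus $Q_K$ is the $(B\cup T)$-reflection of $x_K+\delta s+U(s)$, while $x_K+\delta s$ is its own reflection. The Lipschitz property, \eqref{eq:Stail}, and Bernstein's inequality for martingales give \eqref{eq:Ktail}. In particular, with $C$ depending on $|x_S|$,
\begin{equation}\label{eq:Ttail}
\IP_x(Q_j(s)=0)\le C\re^{-cs},\qquad j\in T.
\end{equation}

The vectors $R^i$, $i\in V\setminus F$, are linearly independent. So \eqref{eq:Stail}--\eqref{eq:dynkin} show that each $I_i(t)$ is $O(\sqrt t)$ in probability. The predictable quadratic variation of $HM$ at time $t$ is therefore $\Gamma t+o(t)$. The martingale invariance principle \cite[Theorem~7.1.4]{EK} gives $U(t\,\cdot)/\sqrt t\Rightarrow\cB$, along any family of initial states with $x_S$ bounded. By \eqref{eq:Ttail}, the terms $I_j(\infty)$, $j\in T$, have bounded mean. Now $Q_K(s)-\delta s$ is the $B$-reflection of $x_K+U+\sum_{j\in T}\hat R^jI_j$. Skorokhod's representation theorem and the Lipschitz property finish the proof.
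\end{proof}

\section{Estimates for the transition kernel}\label{sec:kernel}

From now until the last step of Section~\ref{sec:rate}, we assume (N) with $T=\emptyset$. Then $\delta$ is supported on $F$, and both $Q$ and $W$ are invariant under translations in the free coordinates.

The \emph{dual} network, marked by a star, has rates $\lambda^*_{ij}:=u_j\lambda_{ji}/u_i$. It satisfies (N), with the same $u$ and with $\delta^*=-\delta$. Indeed, the flow $u_i\lambda^*_{ij}$ is conserved on $S\cup B$, so a subset of $S\cup B$ without outflow would have no inflow, contradicting connectedness. Conservation also shows that the two networks have the same total jump rate at each state. Since $\varpi(z+e_i)\lambda_{ij}=\varpi(z+e_j)\lambda^*_{ji}$ for $z\in E$, the infinite measure $\varpi$ on $E$ is invariant, and
\[ h_t(x,y):=\IP_x(Q(t)=y)/\varpi(y)\quad\text{satisfies}\quad h_t(x,y)=h_t^*(y,x). \]

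We use the norm and inner product of $L^2(\varpi)$, and write $\Delta_if(z):=f(z+e_i)-f(z)$. As in \cite[\S3]{Popov}, connectedness shows that the Dirichlet form, which is common to both networks, satisfies
\begin{equation}\label{eq:form}
\cE(f):=-\langle f,\cL f\rangle=\frac12\sum_{z\in E}\varpi(z)\sum_{i,j}u_i\lambda_{ij}\big(f(z+e_j)-f(z+e_i)\big)^2\ge c\sum_{i\in V}\|\Delta_if\|^2 .
\end{equation}
Call a state $z$ \emph{$t$-good} if $|z_S|\le2\sqrt t$. Let $\Lambda:=\{z\in E:z_S=0\}$, which we identify with $\Z_+^B\times\Z^F$. The first bound below is obtained by Nash's method~\cite{Nash}; see \cite{DK} for its use with non-reversible walks.

\begin{lemma}\label{lem:nash}
For $t\ge1$ and $t$-good $x,x',y,y'$,
\begin{equation}\label{eq:grad}
h_t(x,y)\le Ct^{-n/2},\qquad |h_t(x,y)-h_t(x',y')|\le C(|x-x'|+|y-y'|)\,t^{-(n+1)/2}.
\end{equation}
If also $x\in\Lambda$, then
\begin{equation}\label{eq:upper}
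\IP_x(Q(t)=y)\le Ct^{-n/2}\varpi(y)^{1/2}\exp\big(-c|y_K-x_K-\delta t|/\sqrt t\big).
\end{equation}
\end{lemma}

\begin{proof}
Tile $\Lambda$ by cubes of integer side $\ell\ge1$. Let $\Pi$ be the operator that averages, with respect to $\varpi$, over each product of a cube with $\Z_+^S$. The uniform law on $\ell$ consecutive integers has Poincar\'e constant $O(\ell^2)$, and a geometric law has a finite Poincar\'e constant. Tensorization and \eqref{eq:form} give
\[ \|f\|^2=\|f-\Pi f\|^2+\|\Pi f\|^2\le C\ell^2\cE(f)+\ell^{-n}\|f\|_{L^1(\varpi)}^2. \]
Hence $G(s):=\|h_s(x,\cdot)\|^2$ satisfies
\[ G'(s)=-2\cE(h_s(x,\cdot))\le-c\ell^{-2}(G(s)-\ell^{-n})\quad\text{for every }\ell. \]
Since $G(0)=1/\varpi(x)\le C\re^{C\sqrt t}$, the choice $\ell=1$ gives $G(t/6)\le C_0$, for a constant $C_0\ge2$. If $G\le C_02^{-nk}$ at some time, the choice $\ell=2^{k+1}$ gives $G\le C_02^{-n(k+1)}$ after a further time $C4^k$. Therefore $G(s)\le Ct^{-n/2}$ for all $s\ge t/3$. The same holds for the dual.

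Integrating $G'$, we find $s\in[t/3,2t/3]$ with $\cE(h_s(x,\cdot))\le Ct^{-1-n/2}$. Put $f:=h_s(x,\cdot)$. Then
\[ h_t(x,y)=\IE^*_yf(Q(t-s))=\langle f,h^*_{t-s}(y,\cdot)\rangle\le Ct^{-n/2}. \]
The second-class customer coupling for the dual gives
\[
|h_t(x,y+e_i)-h_t(x,y)|\le\IE_y^*\max_j|\Delta_jf(Q(t-s))|\le C\cE(f)^{1/2}\,\|h^*_{t-s}(y,\cdot)\|\le Ct^{-(n+1)/2}.
\]
Any two good states $y,y'$ are joined by a lattice path of $|y-y'|$ steps through good states. Together with duality, this proves \eqref{eq:grad}.

For \eqref{eq:upper}, put $\gamma:=t^{n/2}h_t(x,y)\le C$. By \eqref{eq:grad}, $h_t(x,y')\ge h_t(x,y)/2$ on at least $(c\gamma\sqrt t)^n$ states $y'$ with $y'_S=y_S$ and $|y'-y|\le C\sqrt t$. By \eqref{eq:Ktail}, it follows that $\gamma^{n+1}\varpi(y)\le C\exp(-c|y_K-x_K-\delta t|/\sqrt t)$. Since $n/(n+1)\ge1/2$, this gives \eqref{eq:upper}.
\end{proof}

Sum over the stable coordinates, using \eqref{eq:grad} for good states and \eqref{eq:Stail} for the others. We obtain
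\begin{equation}\label{eq:marg}
\IP_x(Q_K(t)=z)=h_t(x,z)+O(t^{-(n+1)/2}),\qquad\text{uniformly in }x,z\in\Lambda.
\end{equation}

\begin{lemma}\label{lem:q}
There is a Lipschitz function $q:D\times D\to(0,\infty)$, with $q(w,w')\le C\re^{-c|w-w'|}$, such that $q_t(w,w'):=t^{-n/2}q(w/\sqrt t,w'/\sqrt t)$ is the transition density of $W$. It satisfies $q^*(w,w')=q(w',w)$, and
\[ \eps(t):=t^{n/2}\sup_{x,y\in\Lambda}|h_t(x,y)-q_t(x,y-\delta t)|\to0,\qquad t\to\infty. \]
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, the functions $q^{(t)}(w,w'):=t^{n/2}h_t(\lfloor w\sqrt t\rfloor,\lfloor w'\sqrt t+\delta t\rfloor)$ are uniformly bounded, and uniformly Lipschitz up to an additive $O(t^{-1/2})$. By the Arzel\`a--Ascoli theorem they have locally uniform subsequential limits. By \eqref{eq:marg} and Lemma~\ref{lem:conc}, any limit $q(w,\cdot)$ is a continuous density of $W_w(1)$, so the limit is unique. Its decay follows from \eqref{eq:upper}.

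To see that the convergence is uniform, fix a small $r>0$. Both $q^{(t)}(w,w')$ and $q(w,w')$ are within $Cr+o(1)$ of their averages over $D$, in the second variable, against a tent function of radius $r$ centred at $w'$. These averages differ by $o(1)$, uniformly in $w,w'$, by \eqref{eq:marg} and Lemma~\ref{lem:conc}. Hence $\eps(t)\to0$. Duality of $q$ now follows from that of $h_t$ and translation invariance.

By continuity, the Chapman--Kolmogorov equations for $q_t$ hold everywhere. For interior $w,w'$, the density $q(w,w')$ dominates that of Brownian motion killed on leaving $D$, so it is positive. For general $w,w'$,
\[ q_3(w,w')=\iint q(w,y)\,q(y,y')\,q^*(w',y')\ud y\ud y'>0, \]
because the outer factors are probability densities. Scaling completes the proof.
\end{proof}

\section{Regularity of the limit process}\label{sec:reg}

Define $\omega(r):=(3+\log(1/r))^{-3}$ for $r\in(0,1]$. This function is increasing, and $\omega(r)/r$ is decreasing. For $A\subseteq B$, let $W^A_w$ be the $A$-reflection of $w+\cB$. It is the limit process of the network in which the nodes of $B\setminus A$ are declared free, so Lemma~\ref{lem:q} applies to it.

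The next lemma uses the idea that successive visits to all the faces contract the synchronous coupling; compare \cite{BC,BB}.

\begin{lemma}\label{lem:contract}
Let $j\in A\subseteq B$, $a,\epsilon>0$ and $\vartheta\in(0,1)$. Suppose that the $A$-coordinates of $w$ and of $w':=w+\epsilon\hat R^j$ lie in $[0,3a]$. Then $\IE|W^A_{w'}(s)-W^A_w(s)|\le C\epsilon\,\omega(\vartheta)$ for all $s\ge a^2/(2\vartheta^2)$.
\end{lemma}

\begin{proof}
By the Lipschitz property, we may suppose that $\vartheta$ is small. Write $W^A_w=w+\cB+\sum_{k\in A}\hat R^kL_k$ and $W^A_{w'}=w+\cB+\sum_{k\in A}\hat R^kL'_k$, where $L'_j$ starts from $\epsilon$. Put $m_k(\sigma):=\sup_{s\ge\sigma}|L'_k(s)-L_k(s)|$, so that $m_k(0)\le C\epsilon$.

For $k\in A$, coordinate $k$ of either process is at most the one-dimensional reflection $Z_k$ of $3a+\cB_k$, because the other regulators only push it down. Suppose that $Z_k(\sigma)=0$. Then both coordinates vanish at time $\sigma$, and Skorokhod's formula gives
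\[ \hat\mu_kL_k(s)=\max_{\sigma\le s'\le s}\Big(\sum_{l\in A}\hat\lambda_{lk}L_l(s')-w_k-\cB_k(s')\Big),\qquad s\ge\sigma, \]
and the same formula for $L'$. Hence $m_k(\sigma)\le\sum_{l\in A}(\hat\lambda_{lk}/\hat\mu_k)\,m_l(\sigma)$. The matrix in this inequality has spectral radius less than $1$.

Put $m:=\lceil\sqrt{\log(1/\vartheta)}\,\rceil$. Cut $[a^2/2,a^2/(2\vartheta^2)]$ into $m$ intervals whose endpoints have ratio $\vartheta^{-2/m}$. A given $Z_k$ has no zero in a given interval with probability at most $C\vartheta^{1/m}$. If every $Z_k$ has a zero in every interval, then iterating the inequality gives $m_k(a^2/(2\vartheta^2))\le C\epsilon\re^{-cm}$ for all $k$. The expectation is thus at most $C\epsilon(\re^{-cm}+m\vartheta^{1/m})\le C\epsilon\,\omega(\vartheta)$.
\end{proof}

Let $f:D\to\R$ be bounded and $1$-Lipschitz, and put $\varphi(s,w):=\IE f(W_w(s))$. This function is continuous, and $C$-Lipschitz in $w$. Since $W$ is a Brownian motion until it hits the boundary, $\varphi$ is smooth in the interior of $D$ for $s>0$, and there
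\[ \partial_s\varphi=\tfrac12\,\Gamma:\nabla^2\varphi, \]
where the colon denotes the entrywise inner product. Let $w_{(2)}$ be the second smallest of the $w_j$, $j\in B$, with $w_{(2)}:=\infty$ if $|B|\le1$.

\begin{lemma}\label{lem:reg}
Let $s\ge1$, let $w$ be interior to $D$, and put $r:=\min(w_{(2)},1)$. Then, at $(s,w)$,
\[ |\nabla^k\varphi|\le C\omega(r)r^{1-k}\quad(k=2,3,4),\qquad |\hat R^j\cdot\nabla\varphi|\le Cw_j\,\omega(r)/r\quad(j\in B). \]
\end{lemma}

\begin{proof}
\emph{Step 1.} For $s\ge1/2$, $w\in D$ and $\ell\in(0,1/2]$, let $\mathcal C_\ell$ be the set of $(s',w')$ with $w'$ interior, $|s'-s|<\ell^2$ and $|w'-w|_\infty<\ell$. We claim that
\begin{equation}\label{eq:osc}
\operatorname*{osc}_{\mathcal C_\ell}\nabla\varphi\le C\omega(\ell),\qquad\text{and}\qquad
\sup_{\mathcal C_\ell}|\hat R^j\cdot\nabla\varphi|\le C\omega(\ell)\ \text{ if }j\in B,\ w_j\le\ell.
\end{equation}
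We may suppose that $\ell$ is small. Put $\vartheta:=\ell^{1/(2n+2)}$, so that $\omega(\vartheta)\le C\omega(\ell)$. One of the $n+1$ intervals $(\ell\vartheta^{-2i},\ell\vartheta^{-2i-2}]$, $0\le i\le n$, contains no $w_j$ with $j\in B$. Call it $(a,a/\vartheta^2]$, and put
\[ A:=\{j\in B:w_j\le a\},\qquad \sigma:=(a/\vartheta)^2\le\vartheta^2. \]
Let $\phi$ be a $C$-Lipschitz extension of $\varphi(s-\sigma,\cdot)$ to $\R^K$. For $(s',w')\in\mathcal C_\ell$ we have $\varphi(s',w')=\IE\phi(W_{w'}(\sigma'))$, where $\sigma':=\sigma+s'-s\in[\sigma/2,2\sigma]$.

For all starting points within distance $2\ell$ of $w$, the processes $W$ and $W^A$ agree up to time $2\sigma$, unless $\sup_{[0,2\sigma]}|\cB|\ge ca/\vartheta^2$. This event has probability $O(\vartheta^2)$. Both processes are Lipschitz in the starting point. So, for a fixed vector $\xi$ and small $\epsilon>0$,
\[
\frac{\varphi(s',w'+\epsilon\xi)-\varphi(s',w')}\epsilon
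=\IE\,\frac{\phi(W^A_{w'+\epsilon\xi}(\sigma'))-\phi(W^A_{w'}(\sigma'))}\epsilon+O(\vartheta^2).
\]
If $\xi=\hat R^j$ with $j\in A$, the right side is $O(\omega(\vartheta))$ by Lemma~\ref{lem:contract}. This proves the second part of \eqref{eq:osc}.

If $\xi=e_k$ with $k\in K\setminus A$, then $W^A_{w'+\epsilon\xi}=W^A_{w'}+\epsilon\xi$. The expectation is then that of a function of $W^A_{w'}(\sigma')$ which is bounded by $C$ and does not depend on $(s',w')$. By the Lipschitz and decay bounds of Lemma~\ref{lem:q}, the laws at time $\sigma'$ from starting points $w',w''$ differ by at most $C(|w'-w''|/\sqrt\sigma)^{1/2}$ in total variation. By the Markov property, an extra time of at most $2\ell^2$ amounts to a random change of starting point, of mean size $O(\ell)$. So the expectation oscillates over $\mathcal C_\ell$ by at most $C(\ell/\sqrt\sigma)^{1/2}\le C\vartheta^{1/2}$. The vectors $\hat R^j$, $j\in A$, and $e_k$, $k\in K\setminus A$, form a basis of $\R^K$. Letting $\epsilon\to0$ proves \eqref{eq:osc}.

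\emph{Step 2.} Let $s,w,r$ be as in the lemma. Each component of $\nabla\varphi$ solves the heat equation. At points whose $B$-coordinates are all at least $cr$, the bounds on $\nabla^k\varphi$ therefore follow from \eqref{eq:osc} and interior derivative estimates. If $w_j>r/8$, the bound on $\hat R^j\cdot\nabla\varphi$ follows from \eqref{eq:osc} with $\ell=w_j$, or from $|\nabla\varphi|\le C$ when $w_j>1/2$, using the monotonicity properties of $\omega$.

It remains to treat the case $w_j\le r/8$ for some $j\in B$. All other $B$-coordinates are then at least $r$. On $\mathcal C_{r/2}$, the function $b:=\hat R^j\cdot\nabla\varphi$ solves the heat equation. By \eqref{eq:osc}, it is $O(\omega(r))$ there and tends to $0$ at the face $\{w_j=0\}$. Odd reflection across this face, in coordinates in which $\Gamma$ is the identity, gives $|\nabla^kb|\le C\omega(r)r^{-k}$ on $\mathcal C_{r/4}$ for $k\le4$. In particular, $|b(s,w)|\le Cw_j\omega(r)/r$. Finally, for a small constant $c$,
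\[ \nabla^k\varphi(s,w)=\nabla^k\varphi(s,w+cr\hat R^j)-\int_0^{cr}\nabla^kb(s,w+y\hat R^j)\ud y. \]
The first term is covered by the interior case, since $\hat R^j_j=\hat\mu_j>0$. The second is $O(\omega(r)r^{1-k})$.
\end{proof}

\section{The local limit theorem}\label{sec:rate}

We first compare $Q$ and $W$ on smoothed test functions, by comparing their generators. The factor $\omega$ makes the errors from different distances to the edges of $D$ summable.

\begin{proposition}\label{prop:weak}
Let $\varphi$ be as in Section~\ref{sec:reg}. For all $\tau\ge1$ and $x\in\Lambda$,
\[ |\IE_x\varphi(\tau,Q_K(2\tau)-2\delta\tau)-\varphi(3\tau,x)|\le C. \]
\end{proposition}

\begin{proof}
For $0\le s\le2\tau$ and $z\in E$, put
\begin{gather*}
w:=Hz-\delta s+(1,\dots,1),\qquad r:=\min(1+z_{(2)},\sqrt\tau),\\
\Omega:=\omega(r/\sqrt\tau),\qquad \chi:=\#\{j\in B:z_j=0\}.
\end{gather*}
Below, $\varphi$ and its derivatives are evaluated at $(3\tau-s,w)$. For $j\in B$ we have $w_j\ge1+z_j$, and $w_j\le1+|z_S|$ if $z_j=0$. Lemma~\ref{lem:reg} and scaling give
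\[ |\nabla^k\varphi|\le C\Omega r^{1-k}\quad(k=2,3,4),\qquad
|\hat R^j\cdot\nabla\varphi|\le C(1+|z_S|)\Omega/r\quad\text{if }z_j=0. \]
The bounds on $\nabla^k\varphi$ also hold along the segment traversed by $w$ in any one jump, since that segment has bounded length and its $B$-coordinates are at least $1$.

By \eqref{eq:dynkin}, $\cL(Hz)=\delta+\sum_{j\in B}\ind\{z_j=0\}\hat R^j$. Taylor's formula and the heat equation now give
\[
(\partial_s+\cL)\varphi=\frac12\sum_{i\in S}(\ind_i(z)-u_i)\,\Gamma^i:\nabla^2\varphi+O(\mathrm{Err}),\qquad
\mathrm{Err}:=(1+|z_S|)\,\Omega\Big(\frac1{r^2}+\frac\chi r\Big).
\]
We remove the sum over $S$ by a corrector. The vectors $R^i_S$, $i\in S$, form a basis of $\R^S$. Let $\zeta_i$ be the dual basis of linear forms. By \eqref{eq:dynkin}, $\cL\zeta_i(z_S)=u_i-\ind_i(z)+O(\chi)$. Define
\[ \Phi(s,z):=\varphi+\frac12\sum_{i\in S}\zeta_i(z_S)\,\Gamma^i:\nabla^2\varphi. \]
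The change in $\nabla^2\varphi$ during a jump is $O(\Omega/r^2)$. So is its derivative in $s$, by the heat equation and $r\ge1$. Hence $(\partial_s+\cL)\Phi=O(\mathrm{Err})$. Also $\Phi(s,z)=\varphi(3\tau-s,z_K-\delta s)+O(1+|z_S|)$, and $\IE_x|Q_S(s)|\le C$. By Dynkin's formula, it suffices to show that $\int_0^{2\tau}\IE_x\mathrm{Err}(Q(s))\ud s\le C$.

Let $A\subseteq B$ with $|A|\le2$, and let $\ell_j\ge1$. Summing \eqref{eq:upper} over good states, and using \eqref{eq:Stail} for the rest, gives
\[ \IE_x\big[1+|Q_S(s)|\,;\ Q_j(s)<\ell_j\text{ for }j\in A\big]\le C\prod_{j\in A}\min(1,\ell_j/\sqrt s). \]
The states with $r=\sqrt\tau$ thus contribute at most $C\int_0^{2\tau}(\tau^{-1}+(s\tau)^{-1/2})\ud s\le C$.

Divide the other states according to $\ell\le r<2\ell$, where $\ell\in\{1,2,4,\dots\}$ and $\ell<\sqrt\tau$. In such a state two critical coordinates are less than $2\ell$. If $\chi>0$, we may take one of them to be zero. The contribution of this class is at most
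\[
C\omega\Big(\frac\ell{\sqrt\tau}\Big)\int_0^{2\tau}\Big[\frac{\min(1,\ell^2/s)}{\ell^2}+\frac{\min(1,\ell/\sqrt s)}{\ell\sqrt s}\Big]\ud s
\le C\omega\Big(\frac\ell{\sqrt\tau}\Big)\Big(1+\log\frac{\sqrt\tau}\ell\Big)\le C\Big(1+\log\frac{\sqrt\tau}\ell\Big)^{-2}.
\]
The sum over dyadic $\ell$ is bounded.
\end{proof}

\begin{proof}[Proof of \eqref{eq:llt}]
We take $g:=q(0,\cdot)$, which has the properties stated in Theorem~\ref{thm:network} by Lemma~\ref{lem:q}.

\emph{Step 1: $\eps(t)\le Ct^{-1/2}$.} Let $t\ge2$ and $x,y\in\Lambda$. In this step, $\approx$ means equality up to $O(t^{-(n+1)/2})$, uniformly in $x,y,z$. For $z\in\Lambda$, define
\begin{align*}
m(z)&:=\IP_x(Q_K(t)=z),& \gamma(z)&:=q_t(x,z-\delta t),\\
m^*(z)&:=\IP^*_y(Q_K(t)=z),& \gamma^*(z)&:=q_t(z-\delta t,y-2\delta t).
\end{align*}
We have $h_{2t}(x,y)=\IE_xh_t(Q(t),y)$, and $h_t(\cdot,y)\le1/\varpi(y)\le C$. By \eqref{eq:Stail} and \eqref{eq:grad}, we may replace $Q(t)$ here by its projection to $\Lambda$. The dual form of \eqref{eq:marg} is $h_t(z,y)\approx m^*(z)$. So, with all sums over $\Lambda$,
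\begin{equation}\label{eq:split}
h_{2t}(x,y)\approx\sum mm^*=\sum m\gamma^*+\sum\gamma m^*-\sum\gamma\gamma^*+\sum(m-\gamma)(m^*-\gamma^*).
\end{equation}

Each of the first three sums on the right is $\approx q_{2t}(x,y-2\delta t)$. For the first, apply Proposition~\ref{prop:weak} with $\tau=t/2$ to a multiple of $q_\tau(\cdot,y-2\delta t)$, whose Lipschitz constant is $O(t^{-(n+1)/2})$. For the second, note that $\gamma(z)=q^*_t(z-\delta^*t,x+2\delta t)$, and apply the proposition to the dual network. The third is a Riemann sum for the Chapman--Kolmogorov integral. Both its factors have Lipschitz constant $O(t^{-(n+1)/2})$, and both have bounded sums and integrals.

For the last sum, $\sup|m^*-\gamma^*|\le t^{-n/2}(\eps(t)+Ct^{-1/2})$. Split $\Lambda$ according to whether $|z-x-\delta t|\le a\sqrt t$. For every $a\ge1$, \eqref{eq:Ktail}, \eqref{eq:marg} and Lemma~\ref{lem:q} give
\[ \sum|m-\gamma|\le Ca^n(\eps(t)+t^{-1/2})+C\re^{-ca}. \]
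Thus $\sum|m-\gamma|\to0$, uniformly in $x$. For all large $t$, \eqref{eq:split} therefore yields
\[ \eps(2t)\le Ct^{-1/2}+\tfrac12\eps(t). \]
Since $\eps$ is bounded on $[1,\infty)$ and $\sqrt2/2<1$, iteration shows that $\sqrt t\,\eps(t)$ is bounded.

\emph{Step 2: the case $T=\emptyset$.} Now fix $x\in E$, and allow constants to depend on $x$. We may suppose that $t$ is large. If $|y_S|>\sqrt t$, both terms on the left of \eqref{eq:llt} are $O(\re^{-c\sqrt t})$. Otherwise \eqref{eq:grad}, Step~1 and the Lipschitz property of $q$ give
\[ h_t(x,y)=t^{-n/2}g\big((y_K-\delta t)/\sqrt t\big)+O\big((1+|y_S|)t^{-(n+1)/2}\big), \]
as required.

\emph{Step 3: general $T$.} Again we may suppose that $t$ is large and $|y_S|\le\sqrt t$. Let $P_t$ be the transition kernel of the network in which the nodes of $T$ are declared free. That network has the same $K,\delta,\varpi$ and $W$, and Step~2 applies to it. Dynkin's formula for $P_{t-s}(Q(s),y)$ shows that $\IP_x(Q(t)=y)-P_t(x,y)$ equals
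\[
\sum_{j\in T}\sum_k\lambda_{jk}\int_0^t\IE_x\Big[\ind\{Q_j(s)=0\}\big(P_{t-s}(Q(s),y)-P_{t-s}(Q(s)-e_j+e_k,y)\big)\Big]\ud s.
\]
By \eqref{eq:Stail} and \eqref{eq:Ttail}, the part with $s>t/2$ or $|Q_S(s)|>\sqrt t$ is $O(\re^{-c\sqrt t})$. In the remaining part, the difference of kernels is $O(\varpi(y)t^{-(n+1)/2})$ by \eqref{eq:grad}, and $\int_0^\infty\IP_x(Q_j(s)=0)\ud s<\infty$. This proves \eqref{eq:llt}.
\end{proof}

\section{Relaxation and meetings}\label{sec:conseq}

We complete the proof of Theorem~\ref{thm:network}. Here $T$ is arbitrary, and $O(\cdot)$ may depend on the initial state $x$.

For $A\subseteq B$, let $g_A$ be the marginal of $g$ on the coordinates in $A$, with $g_\emptyset:=1$. It is bounded, continuous and strictly positive. Sum \eqref{eq:llt} over the coordinates in $K\setminus A$ that are within $\sqrt t\log^2t$ of the corresponding coordinates of $\delta t$, and use \eqref{eq:Ktail} outside that range. Uniformly in $y\in\Z_+^A$ and $z\in\Z_+^S$, as $t\to\infty$,
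\begin{equation}\label{eq:face}
\IP_x(Q_A(t)=y,\,Q_S(t)=z)=\frac{\varpi(z)}{t^{|A|/2}}\Big[g_A\Big(\frac y{\sqrt t}\Big)+O\Big(\frac{(1+|z|)\log^{2n}t}{\sqrt t}\Big)\Big]+O(\re^{-c\log^2t}).
\end{equation}
When summing this over $z$, we discard $|z|>\log^2t$ by \eqref{eq:Stail}. The total of the last error terms is then smaller than any power of $t$.

\begin{proof}[Proof of Theorem~\ref{thm:rate} for networks]
Let $P_s^+$ and $\cL^+$ be the semigroup and generator of the network $Q^+$ from Lemma~\ref{lem:conc}. Here norms and inner products refer to the probability measure $\varpi$ on $\Z_+^S$. The bound \eqref{eq:form} holds for $Q^+$, so the Poincar\'e inequality for geometric laws gives $\|P_s^+f-\varpi(f)\|\le\re^{-cs}$ whenever $|f|\le1$. Consequently,
\[ \|\Delta_iP_s^+f\|\le C\re^{-cs},\qquad |\Delta_iP_s^+f(z)|\le C\min\big(1,\varpi(z)^{-1/2}\re^{-cs}\big). \]
All estimates below are uniform over such $f$. Dynkin's formula gives
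\[
\IE_xf(Q_S(t))=P_t^+f(x_S)-\sum_{j\in B\cup T}\sum_{i\in S}\lambda_{ji}\int_0^t\IE_x\big[\ind\{Q_j(s)=0\}\,\Delta_iP^+_{t-s}f(Q_S(s))\big]\ud s.
\]
The first term is $\varpi(f)+O(\re^{-ct})$. The integrals over $s\le t/2$ are $O(\re^{-ct})$: split according to whether $|Q_S(s)|\le c't$, for a small $c'>0$, and use \eqref{eq:Stail}. The remaining integrals with $j\in T$ are $O(\re^{-ct})$ by \eqref{eq:Ttail}.

Put $\gamma_i:=\sum_{j\in B}\kappa_j\lambda_{ji}$. The equations for $\kappa_S$ read $\mu_i\kappa_i-\sum_{l\in S}\kappa_l\lambda_{li}=\gamma_i$, and their matrix is invertible. If $\kappa_S=0$, then $\lambda_{ji}=0$ for all $j\in B$ and $i\in S$, and we have proved exponential convergence.

In general, apply \eqref{eq:face} with $A=\{j\}$ for $s\in[t/2,t]$. Use $s^{-1/2}=t^{-1/2}+O((t-s)t^{-3/2})$, the Cauchy--Schwarz inequality, and the decay of $\|\Delta_iP^+_{t-s}f\|$. This gives
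\[
\IE_xf(Q_S(t))=\varpi(f)-t^{-1/2}\int_0^\infty\sum_{i\in S}\gamma_i\,\varpi(\Delta_iP_s^+f)\ud s+O(t^{-1}\log^{2n}t).
\]
Let $\zeta(z):=\sum_{i\in S}\kappa_i\big(z_i/u_i-1/(1-u_i)\big)$, which has $\varpi$-mean zero. The dual rates and the equations for $\kappa_S$ give $(\cL^+)^*\zeta=\sum_i\gamma_i(1-\ind_i/u_i)$. Also $\varpi(\Delta_i\phi)=\langle\phi,\ind_i/u_i-1\rangle$ for bounded $\phi$. The last integral therefore equals
\[ -\int_0^\infty\langle\cL^+P_s^+f,\zeta\rangle\ud s=\langle f,\zeta\rangle. \]
Finally, $\varpi_t=(1-t^{-1/2}\zeta)\varpi+O(1/t)$ in $\ell^1$, by Taylor's formula. This proves the expansion, and the limit in the theorem is $\frac12\varpi(|\zeta|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meet} for networks]
Part (i) follows from \eqref{eq:face}, with $c_A=g_{A\cap B}(0)$. Formula \eqref{eq:face} also gives constants $c,C$, independent of $x$, such that
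\begin{equation}\label{eq:two}
c\,(r/\sqrt t)^d\le\IP_x(|Q_A(t)|\le r)\le C(r/\sqrt t)^d\qquad\text{for }t\ge t_0(x),\ 1\le r\le2\sqrt t.
\end{equation}
By monotonicity this probability is largest for $x=0$. Hence
\begin{equation}\label{eq:unif}
\sup_{x\in E}\IP_x(|Q_A(t)|\le r)\le C\min\big(1,(r/\sqrt t)^d\big)\qquad\text{for all }t>0,\ r\ge1.
\end{equation}
For $d\ge3$, integration over $t$ gives the occupation bound in (iii).

Suppose that $d\le2$, and put $Z_t:=\int_0^t\ind\{Q_A(s)=0\}\ud s$. By (i), $\IE_xZ_t\sim\IE_0Z_t\to\infty$. The Markov property and monotonicity give $\IE_xZ_t^2\le2\,\IE_xZ_t\,\IE_0Z_t$. The Paley--Zygmund inequality yields $\IP_x(Z_\infty=\infty)\ge1/8$ for every $x$. L\'evy's zero--one law then proves (ii).

Now let $d\ge3$, and suppose that the integral in (iii) converges. Put
\[ r_j:=\max\big(2^{(j+1)/2}\psi(2^j),\,2^{j/4}\big). \]
Let $\tau_j$ be the first time in $[2^j,2^{j+1}]$ at which $|Q_A|\le r_j$ and $|Q_S|\le r_j$, with $\tau_j:=\infty$ if there is none. Suppose that $\tau_j<\infty$. By \eqref{eq:Ktail} and $\delta_B=0$, with conditional probability at least $1/2$ we have $|Q_{A\cap B}|\le Cr_j$ throughout $[\tau_j,\tau_j+r_j^2]$. This interval lies in $[2^j,2^{j+2}]$, so \eqref{eq:unif} for $A\cap B$ gives
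\[ \IP_x(\tau_j<\infty)\le Cr_j^{-2}\,2^j\,(r_j2^{-j/2})^d\le C\big(\psi(2^j)^{d-2}+2^{-j/4}\big). \]
This is summable. By \eqref{eq:Stail}, so is the probability that $|Q_S|$ exceeds $r_j$ before time $2^{j+1}$. The Borel--Cantelli lemma shows that the event in (iii) has probability zero.

Suppose instead that the integral diverges. Now put $r_j:=2^{j/2}\psi(2^{j+1})$ and $p_j:=\psi(2^{j+1})^{d-2}$. We keep only the indices with $r_j\ge1$. The others have $p_j\le2^{-j/2}$, so $\sum p_j$ still diverges. Start the process from any state $x$ at any time $s$, and for kept indices $j\ge j_0(s,x)$ define
\[ Z_j:=r_j^{-2}\int_{2^j}^{2^{j+1}}\ind\{|Q_A(t)|\le r_j\}\ud t. \]
By \eqref{eq:two}, \eqref{eq:unif} and the Markov property,
\[ cp_j\le\IE Z_j\le Cp_j,\qquad \IE Z_j^2\le Cp_j,\qquad \IE Z_iZ_j\le Cp_ip_j\quad(i\le j-2), \]
with constants independent of $s$ and $x$. Adjacent indices are handled by $2Z_iZ_j\le Z_i^2+Z_j^2$. The Paley--Zygmund inequality gives $\IP(\sum Z_j=\infty)\ge c$. Since $r_j\le\sqrt t\,\psi(t)$ on $[2^j,2^{j+1}]$, the event in (iii) has conditional probability at least $c$ given the process up to any time $s$. By L\'evy's zero--one law it has probability one.
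\end{proof}

\section{Discussion}

The error in Theorem~\ref{thm:llt} is optimal in the uniform norm. Summing \eqref{eq:llt} gives an error $O(t^{-1/2}\log^{2n}t)$ in total variation. We have not removed the logarithm there, or in the second-order term of Theorem~\ref{thm:rate}.

The density $g$ is determined by the $2n$ explicit numbers $\hat a_k,\hat b_k$, but we have no closed formula for it when several clouds share a speed and their parameters are arbitrary. Some constants are nevertheless elementary. For example, if exactly two clouds $k,k+1$ have a given speed, then $Y_{k+1}-Y_k$ is a one-dimensional reflected Brownian motion. The gap $j$ between them therefore satisfies
\[ \lim_{t\to\infty}\sqrt t\,\IP(\eta_j(t)=0)=\kappa_j=\Big(\frac{2}{\pi(\hat a_k+\hat b_k+\hat a_{k+1}+\hat b_{k+1})}\Big)^{1/2}. \]

Our proof relies on an invariant measure that is constant in the critical directions, and on the second-class customer coupling. It does not address the corresponding questions for the elastic model of~\cite{MPW2}.

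\end{document}
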